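\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\norm}{\mathbf{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
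\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Moduli Spaces of Virtual Abelian Varieties]{The Kodaira Dimension of Moduli Spaces of Virtual Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virtual Abelian varieties with real multiplication by a totally real field $E$ are parametrised by Atkin-Lehner quotients $Y_0^+(\fn)$ of Hilbert modular varieties of square-free level $\fn$. We show that, for every $E\neq\Q$, all components of $Y_0^+(\fn)$ are of general type once $\fn$ has norm greater than $55$, or is a prime of norm greater than $31$. Both bounds are optimal. For real quadratic fields of odd narrow class number we give the complete Enriques-Kodaira classification at all non-trivial square-free levels. Up to conjugation of the level, nine surfaces are rational, seven are birational to K3 surfaces, eight are properly elliptic and the rest are of general type.
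\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Ribet}, Ribet related elliptic curves that are isogenous to their Galois conjugates to Abelian varieties of $\GL_2$-type. Elkies \cite{Elkies} showed that the non-CM ones come, up to isogeny, from rational points on Atkin-Lehner quotients of modular curves, and Wu \cite{Wu} extended this to higher dimension. Let $k$ be a number field and $E$ a totally real field of degree $g$ and discriminant $D$. An Abelian variety over $\bar k$ is $k$-virtual if it is isogenous to each of its Galois conjugates, compatibly with endomorphisms. Those of dimension $g$ with endomorphism algebra $E$ come from $k$-points on varieties $Y_0^+(\fn)$. Here $\fn$ is a square-free ideal, and $Y_0^+(\fn)$ is the quotient of the Hilbert modular variety $Y_0(\fn)$ by the class group and the Atkin-Lehner operators.

In view of Lang's conjecture, one wants to know which $Y_0^+(\fn)$ are of general type. Wu \cite[Sec.~3.3]{Wu} gave a sufficient condition under the assumptions that $g=2$, $D>12$, the narrow class number is $1$ and $\fn$ is prime. It leaves cases undecided for discriminants as large as $613$. Two of the surfaces are shown to be rational in \cite[Sec.~3.4]{Wu}.

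Earlier work on Hilbert modular varieties mostly concerns smaller groups. The surfaces of level one were classified by Hirzebruch, Van de Ven and Zagier \cite{Hir,HV,HZ}. The surfaces for $\Gamma_0(\fn)$ were studied by Hamahata \cite{Ham} and by Assaf et al.\ \cite{ABB}, and the threefolds by Logan \cite{Logan}. Tsuyumine \cite{Tsu} proved that the varieties of level one are of general type for $g>6$. Bakker and Tsimerman \cite{BT} proved the same for the torsion covers $Y_1(\fn)$ without elliptic points when $\norm\fn>(2\pi/g)^{2g}$. Being of general type does not pass to quotients, so these results do not decide the question for $Y_0^+(\fn)$.

We prove two theorems. Theorem~\ref{thm:uniform} removes all the assumptions above. \emph{For every totally real field $E\ne\Q$, every component of $Y_0^+(\fn)$ is of general type if $\norm\fn>55$, or if $\fn$ is prime and $\norm\fn>31$. Neither number can be lowered.} Theorem~\ref{thm:classification} determines the type of every surface $Y_0^+(\fn)$, $\fn\neq\cO_E$, when $E$ is real quadratic of odd narrow class number. In the family considered by Wu, the surfaces not of general type are exactly those with
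\[
(D,\norm\fn)=(13,3),\ (13,4),\ (17,2),\ (29,4),\ (37,3),\ (41,2).
\]
We do not obtain a complete list of the exceptions of norm at most $55$ over the remaining fields, and we do not treat quaternionic multiplication.

For surfaces we use modular curves and cusp resolutions in the manner of Hirzebruch; our reference is \cite{vdG}. We measure curves by their degree against the bundle of modular forms, which decides most cases from the areas of a few triangle groups. For the others we restrict the possible exceptional curves numerically, in the spirit of the minimality arguments in \cite[Chapter~VII]{vdG}. For general $E$ we count the obstructions to extending pluricanonical forms, as do Tai \cite{Tai}, Kn\"oller \cite{Kno} and Tsuyumine \cite{Tsu}. The count can be arranged so that the class group cancels, and this gives a bound independent of $E$.

The article is organised as follows. In Sec.~\ref{sec:moduli} we describe the components, cusps and elliptic points of $Y_0^+(\fn)$. In Sec.~\ref{sec:surfaces} we classify the surfaces. In Sec.~\ref{sec:general} we prove the uniform bound.

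\section{The Moduli Spaces and Their Singularities}
\label{sec:moduli}

Throughout, $g\ge2$ and $\fn$ is square-free. Write $q=q_\fp$ for the norm of a prime $\fp$, and $h^+$ for the order of the narrow class group $\Cl^+$ of $E$. Set
\begin{equation}\label{eq:PV}
P=\prod_{\fp\mid\fn}\frac{q_\fp+1}{2},\qquad
V=2|\zeta_E(-1)|=\frac{2D^{3/2}\zeta_E(2)}{(2\pi^2)^g}.
\end{equation}
We give each factor of $\cH^g$ the measure $dx\,dy/2\pi y^2$. By Siegel's theorem \cite[IV.1]{vdG}, the Hilbert modular group then has covolume $V$.

\subsection{Components and Cusps}

Let $G=\PGL_2$ over $E$. Let $\cX_\fp$ be the set of vertices of the Bruhat-Tits tree at $\fp$ if $\fp\nmid\fn$, and the set of unoriented edges if $\fp\mid\fn$. Let $\cX$ be the restricted product of the $\cX_\fp$. The class group acts on $Y_0(\fn)$ through the centre of $\GL_2$, and the Atkin-Lehner operators reverse edges. Thus the variety of \cite[Sec.~2.2]{Wu} is
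\[
Y_0^+(\fn)=G(E)^+\backslash(\cH^g\times\cX),
\]
where $+$ means totally positive determinant. Each component is $\Gamma\backslash\cH^g$, with $\Gamma$ the normaliser in $G(E)^+$ of an Eichler order of level $\fn$. By strong approximation, the components are indexed by the quotient $\mathcal C$ of $\Cl^+/(\Cl^+)^2$ by the primes dividing $\fn$. Put $c=|\mathcal C|$.

\begin{lemma}\label{lemma:volume}
Each component has volume $VP/c$ and has $h^+/c$ cusps. The stabiliser of a cusp is conjugate to $\fa\rtimes\cO_E^{\times+}$ for a fractional ideal $\fa$.
\end{lemma}
\begin{proof}
The norm one group of the Eichler order has covolume $V\prod_{\fp\mid\fn}(q+1)$. The determinant identifies the quotient of $\Gamma$ by this group with the group of totally positive square classes of even valuation outside $\fn$. The classes of even valuation everywhere number
\[
[\cO_E^{\times+}:\cO_E^{\times2}]\cdot h_E/|(\Cl^+)^2|=|\Cl^+/(\Cl^+)^2|.
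\]
The parities at the $r$ primes dividing $\fn$ range over the kernel of $(\Z/2)^r\to\Cl^+/(\Cl^+)^2$, a map with cokernel $\mathcal C$. Hence the index is $2^rc$.

Let $B$ be the upper triangular subgroup of $G$. The group $B(E_\fp)$ is transitive on $\cX_\fp$. It fixes an end and so reverses no edge; thus the stabiliser of the base point is $B(\cO_{E,\fp})$. The set of all cusps is therefore $B(E)^+\backslash B(\A_{E,f})/B(\widehat\cO_E)=\Cl^+$, with the stated stabilisers. A cusp lies on the component given by its image in $\mathcal C$.
\end{proof}

\subsection{Elliptic Points}

The fixed points of non-trivial elements of $\Gamma$ are isolated and have cyclic isotropy groups $\Gamma_x$. An element of order $m>1$ rotates the $j$-th factor through $2\pi a_j/m$, where $0<a_j<m$ and $(a_j,m)=1$. We call $\ba=(a_1,\dots,a_g)/m$ its rotation vector and put $|\ba|=\sum a_j/m$. The rotation vectors occurring in $G(E)^+$ are those for which the numbers $2\cos(2\pi a_j/m)$ are the $g$ real images of an element $t=\zeta+\zeta^{-1}$ of $E$, with $\zeta$ a primitive $m$-th root of unity.

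\begin{defn}
Let $\mass(\ba)$ be the sum of $1/|\Gamma_x|$ over the points $x$, on all components of $Y_0^+(\fn)$, whose isotropy group contains an element with rotation vector $\ba$.
\end{defn}

For $m\geq 3$, let $K=E(\zeta)$, let $\psi$ be the quadratic character of $K/E$ and let $\ff$ be its conductor. Put $s=2$ if $\ff=\cO_E$ and $s=1$ otherwise. The next lemma is a form of Eichler's count of embeddings.

\begin{lemma}\label{lemma:mass}
Let $m\ge3$. Then
\[
\mass(\ba)=\frac{h_K}{h_E[\cO_K^\times:\cO_E^\times]}\prod_\fp f_\fp=2^{1-g}L(0,\psi)\prod_\fp f_\fp ,
\]
and each component carries at most the fraction $s/c$ of it. The local factors satisfy the following.
\begin{enumerate}
\item If $v_\fp(t+2)$ is odd, then $\fp\mid\ff$. In this case $f_\fp=1/2$ if $\fp\mid\fn$, and $f_\fp=0$ otherwise.
\item If $v_\fp(t+2)$ is even, then a scalar multiple of $1+\zeta$ is a unit at $\fp$ and generates a local order of discriminant $t-2$. If this order is maximal, then $f_\fp=(1+\psi(\fp))/2$ for $\fp\mid\fn$, and $f_\fp=1$ otherwise. If it has conductor $\fp$ and $\fp\nmid\ff$, then $f_\fp\le q+2$.
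\end{enumerate}
\end{lemma}
\begin{proof}
The elements with rotation vector $\ba$ form one $G(E)^+$-conjugacy class. A representative is $\gamma=1+\zeta$ for a suitable embedding of $K$. It has determinant $t+2$ and centraliser $T=K^\times/E^\times$. The points to be counted are thus $T(E)\backslash\cX^\gamma$. Give the image of $\widehat\cO_K^\times$ volume $1$. Then $T(E)\backslash T(\A_{E,f})$ has volume $h_K/(h_E[\cO_K^\times:\cO_E^\times])$, which is $2^{1-g}L(0,\psi)$ by the class number formula. This gives the formula, with $f_\fp$ the sum of the reciprocal volumes of the stabilisers over $T(E_\fp)\backslash\cX_\fp^\gamma$. Explicitly, $f_\fp$ is $|\cX_\fp^\gamma|$ if $\fp$ is inert in $K$, and half of it if $\fp$ is ramified. If $\fp$ is split, it is the number of fixed elements modulo translation along the apartment of $T$.

In case (1), $\gamma$ fixes no vertex and stabilises exactly one edge. So $T(E_\fp)$ is compact and contains an element whose norm has odd valuation, and $\fp$ is ramified. In case (2), a generator of the maximal order fixes exactly a vertex, an edge or an apartment, according as $\fp$ is inert, ramified or split. For conductor $\fp$, the fixed set is the neighbourhood of radius $1$ of that set. This gives the values of $f_\fp$.

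Finally, $T(\A_{E,f})$ permutes the points and preserves their isotropy groups. It translates the components by norms from $K$. By class field theory these form a subgroup of $\mathcal C$ of index at most $s$.
\end{proof}

\section{Classification of the Surfaces}
\label{sec:surfaces}

In this section $g=2$, and $X$ is the minimal desingularisation of the Baily-Borel compactification of a component. We use the resolutions in \cite[Chapter~II]{vdG} and the classification of surfaces in \cite{BHPV}. The irregularity of $X$ vanishes. So $\chi=\chi(\cO_X)=1+p_g$, and $X$ is either rational or of Kodaira dimension $\kappa\ge0$.

\subsection{Chern Numbers}

Let $\Delta=\sum_x\Delta_x$ be the sum of the local Chern cycles, so that $\cL=K_X+\Delta$ is orthogonal to all curves of the resolution. The class $\cL$ is the pull-back of the ample class of modular forms of weight $2$, and by \cite[IV.2]{vdG}
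\begin{equation}\label{eq:L}
K_X.\cL=\cL^2=2VP/c,\qquad K_X^2=\cL^2+\Delta^2.
\end{equation}
At a cusp with cycle $[b_0,b_1,\dots]^\circ$, all coefficients of $\Delta_x$ are $1$ and $-\Delta_x^2=\sum(b_i-2)$. The curves resolving a point of type $(m;1,a)$ correspond to vectors $v\in\Z^2+\Z(1,a)/m$ and have coefficient $1-|v|$, where $|v|$ is the sum of the coordinates. Type $(m;1,-1)$ gives a chain of $(-2)$-curves with $\Delta_x=0$. The other types that we need are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c||c|c|c|}\hline
\text{type}&\text{chain}&-\Delta_x^2&\text{type}&\text{chain}&-\Delta_x^2\\\hline
(3;1,1)&[3]&1/3&(8;1,3)&[3,3]&1\\
(4;1,1)&[4]&1&(8;1,5)&[2,3,2]&1/2\\
(6;1,1)&[6]&8/3&(12;1,5)&[3,2,3]&1\\
(5;1,\pm2)&[3,2]&2/5&(12;1,7)&[2,4,2]&4/3\\
(10;1,\pm3)&[4,2,2]&6/5&&&\\\hline
\end{array}
\]

\begin{lemma}\label{lemma:K2}
If $K_X^2>0$, then $X$ is of general type. If $K_X^2=0$, then $\kappa\ge1$.
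\end{lemma}
\begin{proof}
As $\cL$ is nef and $K_X.\cL>0$, no negative multiple of $K_X$ is effective. Riemann-Roch gives $h^0(nK_X)\ge\binom n2K_X^2+\chi$ for $n\ge2$. This proves the first claim, and shows that $\kappa\ge0$ when $K_X^2=0$. If then $\kappa=0$, the surface is minimal and $K_X$ is numerically trivial, contrary to $K_X.\cL>0$.
\end{proof}

Write $h(-d)$ for the class number of fundamental discriminant $-d<-4$. Ramar\'e \cite{Ram} proved that $|L(1,\eta)|\le\frac12\log d+\frac52-\log6$ for odd primitive characters $\eta$ of conductor $d$. Together with $\zeta_E(2)>\zeta(4)$, this gives
\begin{equation}\label{eq:bounds}
h(-d)\le\frac{\sqrt d}{2\pi}(\log d+1.42),\qquad V>\frac{D^{3/2}}{180}.
\end{equation}
If $2$ splits in $E$, its Euler factor allows us to replace $180$ by $108$.

For the rest of this section assume that $\fn\ne\cO_E$ and that $h^+$ is odd, that is, $D$ is a prime or $8$. Then $c=1$ and there is a unit $\varepsilon$ of norm $-1$. Let $\ell$ be the sum of $-\Delta_x^2$ over the cusps. By the proof of Lemma~\ref{lemma:volume} it is the same as at level one, so \cite{Hir,HV} give
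\begin{equation}\label{eq:sums}
V=\frac1{30}\sum_n\sigma_1\Bigl(\frac{D-n^2}4\Bigr),\qquad
\ell=\frac12\sum_n\sigma_0\Bigl(\frac{D-n^2}4\Bigr).
\end{equation}
The sums are over $n\in\Z$ with $n^2<D$ and $n\equiv D\pmod 2$.

Put $h_3=h(-3D)$ and, for odd $D$, $h_4=h(-4D)$. Let $\pi_m=\prod_{\fp\mid\fn}(1+\psi(\fp))/2$, where $\psi$ belongs to $E(\zeta_m)/E$. By Lemma~\ref{lemma:mass}, the elliptic points of order at least $3$ are the following.
\begin{itemize}
\item There are $h_3\pi_3/2$ of each type $(3;1,\pm1)$ if $(3)\nmid\fn$, and $h_3\pi_3$ of each type $(6;1,\pm1)$ if $(3)\mid\fn$.
\item For $D\ne8$ and $(2)\mid\fn$, there are $h_4\pi_4$ of each type $(4;1,\pm1)$.
\item For $D=8$, there are $\pi_4$ of each type $(4;1,\pm1)$ if $(\sqrt2)\nmid\fn$, and $2\pi_4$ of each type $(8;1,\pm3)$ otherwise.
\item For $D=5$, there are $\pi_5$ of each type $(5;1,\pm2)$ if $(\sqrt5)\nmid\fn$, and $2\pi_5$ of each type $(10;1,\pm3)$ otherwise.
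\end{itemize}
With the sums running over all elliptic points, we have
\begin{equation}\label{eq:chern}
K_X^2=2VP-\ell+\sum_x\Delta_x^2,\qquad
4\chi=\vol(\Gamma\backslash\cH^2)+\sum_x\Bigl(1-\frac1{|\Gamma_x|}\Bigr).
\end{equation}
For the second formula, recall from \cite[\S3.6]{Hir} that $4\chi$ is the sum of the Euler number and the signature of $\Gamma\backslash\cH^2$. The signature vanishes because $\smat{\varepsilon}001$ induces a homeomorphism reversing the orientation. The same formula holds for $\Gamma_0(\fn)$.

\begin{prop}\label{prop:list}
We have $K_X^2>0$ except in the following $29$ cases, where each entry is $\norm\fn$ followed by $K_X^2$ in parentheses. In each case $\norm\fn$ determines $\fn$ up to conjugation, and $h^+=1$.
\[
\begin{array}{|c|l|}\hline
D&\\\hline
5&4\,(-2),\ 5\,(-3),\ 9\,(-3),\ 11\,(-1),\ 19\,(0),\\
 &20\,(-1),\ 31\,(0),\ 36\,(-3),\ 55\,(-1)\\
8&2\,(-3),\ 7\,(-1),\ 9\,(-4),\ 14\,(0),\ 17\,(0),\ 18\,(-1)\\
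13&3\,(-2),\ 4\,(-3),\ 9\,(-3),\ 12\,(0)\\
17&2\,(-3),\ 4\,(-3),\ 9\,(-1)\\
29&4\,(-4),\ 9\,(-3)\\
37&3\,(-1),\ 4\,(-1)\\
41&2\,(-3),\ 4\,(-1)\\
53&4\,(0)\\\hline
\end{array}
\]
\end{prop}
\begin{proof}
Let $D\ge13$. If $\fn$ has a prime factor of norm $2$, then $\pi_3=0$ and $P\ge3/2$, with $P\ge9/4$ and $\pi_4\le1/4$ when $(2)\mid\fn$. Otherwise $P\ge2$, with $P\ge5/2$ when $(2)\mid\fn$ and $P\ge4$ when $(3)\mid\fn$. Hence $K_X^2>0$ for all $\fn$ provided that
\begin{equation}\label{eq:five}
\begin{gathered}
4V>\ell+\tfrac16h_3,\qquad 5V>\ell+\tfrac16h_3+\tfrac12h_4,\qquad 8V>\ell+\tfrac43h_3+\tfrac12h_4,\\
\text{and, if $2$ splits,}\qquad 3V>\ell,\qquad \tfrac92V>\ell+\tfrac14h_4.
\end{gathered}
\end{equation}
Since $\sigma_0(n)\le\sigma_1(n)/7+3$, we get $\ell\le\frac{15}7V+\frac32(\sqrt D+1)$ from \eqref{eq:sums}. For $D\ge229$, the bounds \eqref{eq:bounds} now give $\ell<3.45V$, $h_3<1.75V$ and $h_4<2.1V$, and also $\ell<2.9V$ if $2$ splits. These imply \eqref{eq:five}. The data for the smaller discriminants are as follows.
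\[
\begin{array}{|c|ccccccccccc|}\hline
D&5&8&13&17&29&37&41&53&61&73&89\\\hline
3V&1/5&1/2&1&2&3&5&8&7&11&22&26\\
\ell&1&2&3&5&5&7&11&7&11&21&21\\
h_3&2&2&4&2&6&8&2&10&8&4&2\\
h_4&2&&2&4&6&2&8&6&6&4&12\\\hline\hline
D&97&101&109&113&137&149&157&173&181&193&197\\\hline
3V&34&19&27&36&48&35&43&39&57&98&49\\
\ell&27&11&17&23&27&15&19&13&25&47&15\\
h_3&4&10&12&6&6&14&16&18&12&8&22\\
h_4&4&14&6&8&8&14&6&14&10&4&10\\\hline
\end{array}
\]
They satisfy \eqref{eq:five} for $D\ge61$. For $D=5,8,13$, the inequality $K_X^2\le0$ forces $P\le53,19,14$ respectively, and for $17\le D\le53$ it forces $P\le8$. Substituting these levels in \eqref{eq:chern} gives the list.
\end{proof}

We refer to these cases by the pair $(D,\norm\fn)$. Write $\fn=(\nu)$ with $\nu$ totally positive. Then $\Gamma$ is represented by the matrices $\smat{\mu a}{b}{\nu c}{\mu d}$ of determinant $\mu$, where $a,b,c,d\in\cO_E$ and $\mu$ is a totally positive divisor of $\nu$.

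\begin{lemma}\label{lemma:pg}
\begin{enumerate}
\item We have $p_g\ge1$ for $(5,36)$, $(5,55)$, $(8,9)$, $(8,18)$, $(13,4)$, $(13,9)$, $(17,4)$, $(17,9)$ and for the seven cases with $D\ge29$. For $(29,4)$ we have $p_g\ge2$.
\item The space of cusp forms of weight $2$ for $\Gamma_0(\fn)$ has dimension $0$ for $(5,11)$ and dimension $1$ for $(5,55)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $4\chi=e_0+a_2/2$, where $a_2$ is the number of points of order exactly $2$. The list of elliptic points gives $e_0=4$ for $(5,36)$, $(8,9)$, $(41,2)$, and $e_0=3$ for $(5,55)$, $(8,18)$, $(13,9)$, $(17,4)$. In the other cases of (1) it gives $e_0>4$, with $e_0=11$ for $(29,4)$.

When $e_0=4$, the fixed point of $w=\smat0{-1}\nu0$ has order exactly $2$, so $\chi>1$. Indeed, only for $(8,9)$ does $E(w)$ contain roots of unity other than $\pm1$, and there $(1+w)/2\notin\Gamma$.

Let $e_0=3$. If $\mu a^2+(\nu/\mu)b=-1$ is solvable, then $\Gamma$ contains the involution $\smat{\mu a}b\nu{-\mu a}$ and its conjugate by $\smat\varepsilon001$. These are not conjugate in $\Gamma$, as the norms of their lower-left entries have opposite signs. In the four cases we can take, respectively,
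\[
\mu\in\{4+\sqrt5,\nu\},\quad\{3,\nu\},\quad\{4\pm\sqrt{13}\},\quad\{(5\pm\sqrt{17})/2\}.
\]
None of the fields $E(\sqrt{-\mu})$ belongs to a point of higher order on the surface in question. So $a_2\ge4$ and $\chi>1$.

In (2), the group $\Gamma_0(\fn)$ has four elliptic points, all of order $5$, and covolume $4/5$ or $24/5$. Its surface therefore has $\chi=1$ or $\chi=2$.
\end{proof}

\subsection{Hirzebruch Cycles}

Denote conjugation in $E$ by ${}^*$. There is one cusp, and its cycle $[b_0,b_1,\dots]^\circ$ for $D=5,8,13,17,29,37,41$ is, respectively,
\begin{gather*}
[3]^\circ,\quad[4,2]^\circ,\quad[5,2,2]^\circ,\quad[5,3,2,2,3]^\circ,\quad[7,2,2,2,2]^\circ,\\
[7,3,2,2,2,2,3]^\circ,\quad[7,4,2,3,2,2,2,2,3,2,4]^\circ.
\end{gather*}
The curve $S_i$ of the cycle corresponds to $A_i\in\cO_E$, where $A_0=1$, $A_1=A_{-1}^*=(b_0-\sqrt D)/2$ and $A_{i+1}=b_iA_i-A_{i-1}$.

We say that the curve $z\mapsto(\lambda z+\beta,\lambda^*z+\beta^*)$ has direction $\lambda$ at $\infty$; this is taken up to $\Q_{>0}$. A branch of direction $A_i$ meets $S_i$, and a branch of direction $A_i+A_{i+1}$ passes through a node of the cycle \cite[V.2]{vdG}. If $\gamma\in\Gamma$ carries another cusp of this curve to $\infty$, the direction there is
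\begin{equation}\label{eq:direction}
\det\gamma/(\gamma_{21}^2\lambda).
\end{equation}

\begin{lemma}\label{lemma:cycle}
Let $F\subset X$ be the curve defined by a disc $\{(\alpha_1z,\alpha_2z):z\in\cH\}$, with $\alpha_j\in\GL_2^+(\R)$. Suppose that its stabiliser in $\Gamma$ is a lattice of genus $0$ and signature $(m_1,\dots,m_n)$, where $2\le m_p\le\infty$. Let $i_p\ge1$ be the intersection number of the $p$-th branch with the reduced resolution divisor. Then
\[
\cL.F=-4+\sum_p\Bigl(2-\frac2{m_p}\Bigr),\qquad K_X.F\le-4+\sum_p(2-i_p)\le n-4.
\]
If $n=3$ and $X$ is not rational, then $F$ is a $(-1)$-curve. If moreover some $m_p=2$, then $F$ meets a $(-2)$-curve of the resolution.
\end{lemma}
\begin{proof}
Forms of weight $2$ restrict to forms of weight $4$, which gives $\cL.F$. A branch at a cusp meets $\Delta$ with multiplicity $i_p$. A branch at an elliptic point corresponds to the vector $(1,1)/m_p$. This is a sum of $i_p$ of the vectors $v$ of the resolution, so the branch meets $\Delta$ with multiplicity $i_p-2/m_p$. The inequality follows since $\Delta$ is effective.

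When $\kappa\ge0$, a curve of negative canonical degree is a $(-1)$-curve. For $n=3$ this forces all $i_p=1$. If $m_p=2$, the branch meets a curve $R$ with coefficient $0$ in $\Delta$. Then $K_X.R=-\Delta.R\le0$, so $R^2=-2$.
\end{proof}

We use three kinds of such curves.

(a) For a primitive totally positive $\lambda\in\cO_E$, let $F_\lambda$ be given by $(\lambda z,\lambda^*z)$. Its stabiliser consists of the elements of $\Gamma$ of the form $\smat a{b\lambda}{c/\lambda}d$ with $a,b,c,d\in\Q$. Those of determinant $1$ form $\Gamma_0^\Q(n)$, where $n\Z=\lambda\fn\cap\Z$, and the others normalise this group. In the cases used below $n\le10$. Inspection of the normaliser shows that the stabiliser is $\Gamma_0^\Q(n)$, extended by $w_p$ when $(p)\mid\fn$ and $p\,\|\,n$. By \eqref{eq:direction}, the direction at the cusp $0$ is $(\lambda\nu)^*$.

(b) For $D\equiv5\pmod8$ and $\cO_E=\Z[\omega]$, let $F'$ be given by $((z+\omega)/2,(z+\omega^*)/2)$. At odd primes its stabiliser is subject to the same conditions as that of $F_1$. At $2$, whether or not $(2)\mid\fn$, the condition is to lie in $\PGL_2(\Z_2)$ and to fix $\omega\in\mathbb P^1(\mathbb F_4)$. Equivalently, the image in $\PGL_2(\mathbb F_2)\cong S_3$ is even. The signature is therefore $(3,3,\infty)$, $(6,6,\infty)$ or $(3,3,\infty,\infty)$, according as the odd part of $\fn$ is $(1)$, $(3)$ or a prime of norm $3$.

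(c) For $D=5,8,29$ the field $E$ splits the rational quaternion algebra of discriminant $6$. The positive normaliser of a maximal order has signature $(2,4,6)$, and its subgroup of norms $1$ and $3$ modulo squares has signature $(2,6,6)$ \cite{Tak}. Take the first group for $(5,36)$ and $(8,9)$, and the second for $(29,9)$. The group is bounded at each prime of $E$, and has determinants of odd valuation exactly at the primes dividing $\fn$. So it fixes a point of $\cX$. Choose the splitting so that the two real actions have the same orientation. As there is only one component, the group is then conjugate to the stabiliser of a disc in $\Gamma$. Call the resulting curve $F''$.

Suppose that $X$ is not rational and that we are given distinct $(-1)$-curves, some of which are marked and meet a $(-2)$-curve of the resolution. Give the marked curves weight $2$ and the others weight $1$. Let $n_0$ be the sum of the weights and $d$ the weighted sum of the degrees $\cL.F$.

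\begin{lemma}\label{lemma:contract}
We have $d\le\cL^2$, and equality implies $\kappa=0$. If $K_X^2+n_0>0$, then $\kappa=2$. If $K_X^2+n_0=0$ and $d<\cL^2$, then $\kappa\ge1$.
\end{lemma}
\begin{proof}
Write $K_X=M+N$, where $M$ is the pull-back of the canonical class of the minimal model and $N$ is effective and exceptional. By the Hodge index theorem $M.\cL\ge0$, with equality exactly when $\kappa=0$. Distinct $(-1)$-curves on a surface with $\kappa\ge0$ are disjoint. So we can contract the given curves, and then one $(-2)$-curve for each marked curve. This makes $n_0$ contractions and shows that $M.\cL\le\cL^2-d$, with equality if the resulting surface is minimal. All the claims follow, since a surface with $\kappa=0$ and $K^2=0$ is minimal.
\end{proof}

\begin{prop}\label{prop:cycles}
\begin{enumerate}
\item The surfaces $(5,4)$, $(5,5)$, $(5,9)$, $(5,20)$, $(8,2)$, $(8,7)$, $(13,3)$, $(17,2)$ are rational.
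\item The surfaces $(5,36)$, $(8,9)$, $(13,4)$, $(13,9)$, $(17,4)$ are birational to K3 surfaces.
\item The surfaces $(17,9)$, $(29,9)$, $(37,4)$, $(41,4)$, $(53,4)$ are of general type.
\item The surfaces $(29,4)$, $(37,3)$, $(41,2)$ have $\kappa=1$.
\end{enumerate}
\end{prop}
The cases $(5,4)$ and $(13,3)$ are the two examples of \cite{Wu}.
\begin{proof}
Take $\nu=A_1^*$ for $(13,3)$, $(17,2)$, $(37,3)$ and $(41,2)$; then $F_1$ meets $S_1$. For $(5,5)$, $(5,20)$ and $(8,7)$ take $\nu^*$ to be a rational multiple of $A_0+A_1$. Then $F_1$ has $i_p\ge2$ at the cusp $0$, so $K_X.F_1\le-1$. Thus, if $X$ is not rational, all curves in the following table are $(-1)$-curves. A dagger marks those counted with weight $2$; for $(13,3)$ the $(-2)$-curve is $S_1$.
\[
\begin{array}{|c|l|c|c|}\hline
(D,\norm\fn)&\text{curves and signatures}&d&\cL^2\\\hline
(5,4)&F_1\,(2,4,\infty)^\dagger&1&1/3\\
(5,5)&F_1\,(2,2,\infty,\infty)&2&2/5\\
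(5,9)&F_1\,(2,6,\infty)^\dagger&4/3&2/3\\
(5,20)&F_1\,(4,4,\infty,\infty)&3&1\\
(8,2)&F_1\,(2,\infty,\infty)^\dagger&2&1/2\\
(8,7)&F_1\,(3,3,\infty,\infty)&8/3&4/3\\
(13,3)&F_1\,(3,\infty,\infty)^\dagger&8/3&4/3\\
(17,2)&F_1\,(2,\infty,\infty)^\dagger,\ F_\nu\,(\infty,\infty,\infty)&4&2\\\hline
(5,36)&F'\,(6,6,\infty),\ F''\,(2,4,6)^\dagger&5/3&5/3\\
(8,9)&F_1\,(2,6,\infty)^\dagger,\ F''\,(2,4,6)^\dagger&5/3&5/3\\
(13,4)&F_1\,(2,4,\infty)^\dagger,\ F'\,(3,3,\infty)&5/3&5/3\\
(13,9)&F_1\,(2,6,\infty)^\dagger,\ F'\,(6,6,\infty)&8/3&8/3\\
(17,4)&F_1\,(2,4,\infty)^\dagger,\ F_{A_1}\,(\infty,\infty,\infty)&3&3\\\hline
(37,3)&F_1\,(3,\infty,\infty)&4/3&20/3\\
(41,2)&F_1\,(2,\infty,\infty)^\dagger,\ F_\nu\,(\infty,\infty,\infty)&4&8\\\hline
\end{array}
\]
In the first block $d>\cL^2$, so Lemma~\ref{lemma:contract} proves (1). In all remaining cases $p_g\ge1$ by Lemma~\ref{lemma:pg}, and the second block proves (2).

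In (3), the curve $F_1$ has signature $(2,4,\infty)$ or $(2,6,\infty)$ and gives $n_0=2$. For $(29,9)$ we add $F''$, of signature $(2,6,6)$, and get $n_0=4$. In each case $K_X^2+n_0>0$.

In (4) we have $\kappa\ge1$, by the last block of the table or because $p_g\ge2$. A big class has positive degree on a non-zero effective nef divisor. So it suffices to find such a divisor $Z$ with $K_X.Z\le0$.

For $(29,4)$, the curve $F_{A_1}$ has signature $(4,4,\infty,\infty)$ and meets $S_1$ and $S_{-1}=S_4$. Take
\[
Z=F_{A_1}+S_1+S_2+S_3+S_4.
\]

For $(37,3)$, the curve $F_1$ meets $S_1$ and the $(-3)$-curve $T$ of an elliptic point. The curve $F_\nu$ has group $\Gamma_0^\Q(9)$ and meets $S_4$, as $A_1^2=A_4$. Define $F'$ with $\omega=\nu$. Its cusp $z=0$ is carried to $\infty$ by a matrix of determinant $\nu$ and bottom row $(2\nu,-\nu^2)$. So $F'$ meets $S_1$ by \eqref{eq:direction}. Take
\[
Z=3F_1+T+F'+2(S_1+S_2+S_3+S_4)+S_5+F_\nu.
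\]

For $(41,2)$, the curve $F_1$ meets $S_1$ and the $(-2)$-curve $R$ of an elliptic point. As $A_1^2=A_3$ and $A_1^3=A_7$, the curve $F_\nu$ meets $S_3$, and $F_{\nu^2}$, which has group $\Gamma_0^\Q(8)$, meets $S_7$. The cusp $z=1/2$ of $F_{\nu^2}$ is carried to $\infty$ by a matrix of determinant $\nu$ and bottom row $(2,-\nu^2)$. So $F_{\nu^2}$ also meets $S_1$. Take
\[
Z=2F_1+R+F_\nu+F_{\nu^2}+S_1+\dots+S_7.
\]

Apart from the $(-1)$-curves of the table, the Hirzebruch cycles used here have $n=4$ in Lemma~\ref{lemma:cycle}. They have $K_X.F\le0$, and so $F^2\ge-2$ by adjunction. In all three cases the stated intersections now show that $Z$ has non-negative degree on each of its components and that $K_X.Z\le0$.
\end{proof}

\subsection{Exceptional Curves}

Eight cases remain. Let $C$ be a $(-1)$-curve and $x$ a cusp or an elliptic point. Let $u=(u_0,u_1,\dots)$ be the intersection numbers of $C$ with the curves over $x$, and let $-I_x$ be the intersection matrix of these curves. Set
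\[
\phi_x=u\,I_x^{-1}\,{}^{\mathrm t}u-\Delta_x.C.
\]

\begin{lemma}\label{lemma:hodge}
Suppose that $\kappa\ge1$, and put $e=\cL.C=\Delta.C-1$. Then
\begin{equation}\label{eq:hodge}
0<e\Bigl(1-\frac e{\cL^2}\Bigr)\le-\sum_x\phi_x.
\end{equation}
Moreover, $C$ meets the resolution divisor in at least three points.
\end{lemma}
\begin{proof}
We have $e>0$ because the resolution is minimal. With $K_X=M+N$ as before, $e\le N.\cL<\cL^2$. Let $\bar C$ be the projection of $C$ orthogonal to the curves of the resolution. Then $\bar C.\cL=e$ and $\bar C^2=e+\sum\phi_x$. The Hodge index theorem gives $\bar C^2\le e^2/\cL^2$, which is \eqref{eq:hodge}. If the last claim failed, we would get a non-constant map from $\mathbb C$ to the part of $\Gamma\backslash\cH^2$ where the action is free. It would lift to $\cH^2$, contrary to Liouville's theorem.
\end{proof}

A point of type $(m;1,-1)$ has $\phi_x\ge1/2$ if $C$ meets its chain. Inverting the other matrices gives the following.
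\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|}\hline
x&\phi_x\\\hline
{[3]^\circ}&u_0^2-u_0\\
{[4,2]^\circ}&\frac12u_0^2+u_0u_1+u_1^2-u_0-u_1\\
{[5,2,2]^\circ}&\frac13(u_0^2+3u_1^2+3u_2^2+2u_0u_1+2u_0u_2+4u_1u_2)-u_0-u_1-u_2\\
{[3]}&\frac13(u_0^2-u_0)\\
{[4]}&\frac14(u_0^2-2u_0)\\
{[3,2]}&\frac15(2u_0^2+2u_0u_1+3u_1^2-2u_0-u_1)\\
{[3,3]}&\frac18(3u_0^2+2u_0u_1+3u_1^2-4u_0-4u_1)\\
{[2,3,2]}&\frac18(5u_0^2+4u_1^2+5u_2^2+4u_0u_1+2u_0u_2+4u_1u_2-2u_0-4u_1-2u_2)\\
{[4,2,2]}&\frac1{10}(3u_0^2+8u_1^2+7u_2^2+4u_0u_1+2u_0u_2+8u_1u_2-6u_0-4u_1-2u_2)\\\hline
\end{array}
\]
The only negative values are these:
\begin{itemize}
\item $-1/2$ for $[4,2]^\circ$ at $(1,0)$, and $-2/3$ for $[5,2,2]^\circ$ at $(1,0,0)$ and $(2,0,0)$;
\item $-1/4$ for $[4]$ at $1$, and $-1/8$ for $[3,3]$ at $(1,0)$ and $(0,1)$;
\item $-3/10$ for $[4,2,2]$ at $(1,0,0)$.
\end{itemize}

\begin{prop}\label{prop:minimal}
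The surfaces $(5,19)$, $(5,31)$, $(8,14)$, $(8,17)$, $(13,12)$ are minimal and have $\kappa=1$. The surface $(5,11)$ is rational.
\end{prop}
\begin{proof}
The first five have $K_X^2=0$, so $\kappa\ge1$. It suffices to exclude a $(-1)$-curve $C$.

For $(5,19)$ and $(5,31)$ all $\phi_x$ are non-negative, contrary to \eqref{eq:hodge}. For $(8,14)$ all elliptic points have order $2$. So $u=(1,0)$ at the cusp and $e=0$, a contradiction.

For $(8,17)$ we have $\cL^2=3$ and $e\in\frac12\Z$, so the middle term of \eqref{eq:hodge} is at least $5/12$. Hence $u=(1,0)$ at the cusp, and the only other curve of the resolution met by $C$ is the $(-4)$-curve $Q$ of the point of type $(4;1,1)$. The three-point condition gives $C.Q\ge2$. For $C.Q=2$ the inequality reads $2/3\le1/2$, and for $C.Q\geq 3$ its right side is negative.

For $(13,12)$ we have $\cL^2=10/3$ and one elliptic point with $\Delta_x\neq0$, resolved by a $(-3)$-curve $T$. The cusp must contribute $-2/3$, and $C.T\le1$. So $e=1/3$, $1$ or $4/3$, and the middle term is $3/10$, $7/10$ or $4/5$. The last two exceed $2/3$. In the first case $C$ must also meet a chain of $(-2)$-curves, and the right side is at most $1/6$.

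Suppose that $(5,11)$ is not rational. It contains a $(-1)$-curve since $K_X^2=-1$, and all $\phi_x$ are non-negative. So $\kappa=0$. As $p_g=0$ by Lemma~\ref{lemma:pg}, it is birational to an Enriques surface. The \'etale double cover gives a character of $\Gamma$ of order $2$. This is trivial on elliptic and unipotent elements, whose loops contract in the resolution. By Vaserstein's theorem \cite{Vas,Liehl}, over a real quadratic field the matrices $\smat1b01$ and $\smat10c1$ with $b\in\cO_E$, $c\in\fn$ generate $\Gamma_1(\fn)\subset\SL_2(\cO_E)$. The image of this group has index $5$ in $\Gamma_0(\fn)/\{\pm1\}$, so the character is trivial on $\Gamma_0(\fn)$. It is also trivial on the elliptic element $\smat0{-1}\nu0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:K3}
The surfaces $(8,18)$ and $(5,55)$ are birational to K3 surfaces.
\end{prop}
\begin{proof}
Both have $p_g\ge1$ and $K_X^2=-1$, and hence contain a $(-1)$-curve $C$. We assume $\kappa\ge1$ and derive a contradiction.

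For $(8,18)$ we have $\cL^2=5/2$. The elliptic points of order greater than $2$ give a chain $T_1,T_2$ of type $[3,3]$ and a chain $R_1,T_3,R_2$ of type $[2,3,2]$. As $e\in\frac14\Z$, the middle term of \eqref{eq:hodge} is at least $9/40$. So $u=(1,0)$ at the cusp, and the other $\phi_x$ have sum at most $11/40$. By the three-point condition, the other curves met by $C$, once each, form one of the sets
\[
\{T_1,T_2\},\quad\{T_1,T_2,T_3\},\quad\{T_i,R_j\},\quad\{T_i,T_3\}\qquad(i,j\in\{1,2\}).
\]
In the first three cases \eqref{eq:hodge} reads $3/5\le1/2$, $3/5\le1/2$ and $21/40\le1/4$. In the last case, use the involution of $X$ induced by $(z_1,z_2)\mapsto(z_2,z_1)$. It exchanges $T_1$ and $T_2$ and preserves $T_3$, so a second $(-1)$-curve meets $T_3$. After both are contracted, $2T_3+R_1+R_2$ is nef of negative canonical degree. This is impossible.

For $(5,55)$ we have $\cL^2=12/5$. There are two chains $[4,2,2]$, with $(-4)$-curves $Q_1$ and $Q_2$. On such a chain $\phi_x\ge2/5$ unless $u=(u_0,0,0)$ with $u_0\le2$. Hence $C.S_0\le1$, and $(C.Q_1,C.Q_2)$ is $(1,0)$, $(1,2)$ or $(1,1)$ up to order. In the first two cases $e\in\{3/5,4/5,9/5\}$, so the middle term is at least $9/20$, while the right side is at most $3/10$. In the third case, if $C.S_0=0$, then $e=1/5$ and $C$ must meet the curve of a point of order $2$. The inequality would then give $11/60\le1/10$. We are left with
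\[
C.S_0=C.Q_1=C.Q_2=1,\qquad e=6/5.
\]

Now $M.\cL\le6/5$, so $M^2\le3/5$ by the Hodge index theorem, and $M^2=0$. Contracting $C$ therefore gives a minimal properly elliptic surface $X'$ over $\mathbb P^1$. It has $\chi=2$ by Lemma~\ref{lemma:pg}. By Kodaira's formula, its unique effective canonical divisor is $\sum(m_i-1)\Phi_i$, where the $m_i\Phi_i$ are the multiple fibres. The images $S,Q$ of $S_0,Q_1$ satisfy
\[
K_{X'}.Q=S.Q=1,\qquad K_{X'}.S=S^2=0.
\]
As $K_{X'}.Q=1$, there is just one multiple fibre $2\Phi$, and $\Phi.Q=1$. The curve $S$ supports a whole fibre, which must be $2S$ because fibres have degree $2$ on $Q$. So $S=\Phi$, and the holomorphic $2$-form on $X$ vanishes along $S_0$.

Write this form as $f\,dz_1\wedge dz_2$, with $f=\sum a_\xi e^{2\pi i\tr(\xi z)}$. Its order along $S_0$ is $\min\{\tr\xi:a_\xi\ne0\}-1$. By Lemma~\ref{lemma:pg}(2), $f$ is an eigenform of all Hecke operators for $\Gamma_0(\fn)$, including those at primes dividing $\fn$. So $a_\xi\ne0$ for the totally positive generator $\xi=(5+\sqrt5)/10$ of the inverse different. Its trace is $1$, a contradiction.
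\end{proof}

Combining Lemma~\ref{lemma:K2} with Propositions~\ref{prop:list}, \ref{prop:cycles}, \ref{prop:minimal} and \ref{prop:K3}, we obtain the classification.

\begin{thm}\label{thm:classification}
Let $E$ be a real quadratic field of discriminant $D$ and odd narrow class number, and let $\fn\ne\cO_E$ be square-free. Then $Y_0^+(\fn)$ is of general type if and only if $\norm\fn$ is not listed against $D$ in the following table. In the listed cases its birational type is as shown.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$D$&rational&K3&properly elliptic\\\hline
$5$&$4,5,9,11,20$&$36,55$&$19,31$\\
$8$&$2,7$&$9,18$&$14,17$\\
$13$&$3$&$4,9$&$12$\\
$17$&$2$&$4$&\\
$29$&&&$4$\\
$37$&&&$3$\\
$41$&&&$2$\\\hline
\end{tabular}
\end{center}
\end{thm}

\section{A Uniform Bound on the Level}
\label{sec:general}

We return to an arbitrary totally real field of degree $g\ge2$.

\subsection{Estimation of Plurigenera}

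\begin{lemma}\label{lemma:analytic}
Let $\rho$ be the residue of $\zeta_E$ at $1$, and let $\psi$ and $\ff$ be as in Lemma~\ref{lemma:mass}. Then
\[
\frac{\rho D}{V}\le(2\pi)^g,\qquad
\frac{2^{1-g}L(0,\psi)}V\le\Bigl(\frac\pi2\Bigr)^g\frac{\norm\ff}{\sqrt D}.
\]
\end{lemma}
\begin{proof}
We use a classical monotonicity argument. The functions
\begin{gather*}
y(y-1)D^{y/2}\bigl(\pi^{-y/2}\Gamma(y/2)\bigr)^g\zeta_E(y),\\
(D\norm\ff)^{y/2}\bigl(\pi^{-(y+1)/2}\Gamma((y+1)/2)\bigr)^gL(y,\psi)
\end{gather*}
are entire of order $1$ and invariant under $y\mapsto1-y$. For real $y>1$ they are positive, with logarithmic derivative $\sum_\beta\operatorname{Re}(y-\beta)^{-1}\ge0$, the sum being over the zeros. Comparing the values at $1$ and $2$ gives
\[
\sqrt D\rho\le2D\pi^{-g}\zeta_E(2),\qquad L(0,\psi)\le D\norm\ff\,(2\pi)^{-g}L(2,\psi).
\]
Now use $L(2,\psi)\le\zeta_E(2)$ and \eqref{eq:PV}.
\end{proof}

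A rotation vector with $|\ba|<1$ has order $m\ge3$. For such a vector set
\[
\tau(\ba)=\frac{(m-\sum a_j)^g}{g!\,\prod a_j},\qquad\text{and put}\qquad
\Sigma=\frac1V\sum_{|\ba|<1}s\,\tau(\ba)\mass(\ba).
\]
Write $\Sigma_m$ for the part of $\Sigma$ that comes from order $m$. By Lemmas~\ref{lemma:mass} and \ref{lemma:analytic}, the contribution of $\ba$ to $\Sigma$ is at most
\begin{equation}\label{eq:term}
\tau(\ba)\,\frac{(\pi/2)^g}{\sqrt D}\;s\,\norm\ff\prod_\fp f_\fp .
\end{equation}

\begin{prop}\label{prop:criterion}
If $P>(2\pi/g)^g+\Sigma$, then every component of $Y_0^+(\fn)$ is of general type.
\end{prop}
\begin{proof}
By Shimizu's dimension formula \cite{Shi} and Lemma~\ref{lemma:volume}, the space of cusp forms of weight $2n$ for $\Gamma$ has dimension $(VP/c+o(1))n^g$. Such a form $f$ defines an $n$-canonical form $f\,(dz_1\wedge\dots\wedge dz_g)^n$ away from the cusps and elliptic points. We count linear conditions which ensure that it extends to a toroidal resolution.

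At a cusp with stabiliser $\fa\rtimes\cO_E^{\times+}$, the Fourier coefficients are indexed by totally positive $\xi\in(\fa\fd)^{-1}$ modulo $\cO_E^{\times+}$, where $\fd$ is the different. A boundary divisor corresponds to a totally positive $\mu\in\fa$, and the $\xi$-th term has order $\tr(\xi\mu)-n$ along it. If this is negative, the inequality of the means gives $\norm(\xi\fa\fd)<D(n/g)^g$. The integral ideals $\xi\fa\fd$ lie in one narrow class, so there are $(\rho Dg^{-g}/h^++o(1))n^g$ with this property. By Lemma~\ref{lemma:analytic}, the $h^+/c$ cusps together impose at most $((2\pi/g)^gV/c+o(1))n^g$ conditions.

At an elliptic point $x$, choose coordinates $w_j$ which diagonalise $\Gamma_x$. The form is a sum of multiples of $w^u(d\log w_1\wedge\dots\wedge d\log w_g)^n$. Here all $u_j\ge n$, and $u$ lies in the lattice of invariant monomials, which has index $|\Gamma_x|$ in $\Z^g$. A toric divisor corresponds to a non-negative vector $v$ of the dual lattice, and the order of the term along it is $\langle u,v\rangle-n$. This can be negative only if $|v|<1$, and then $v$ is the rotation vector $\ba$ of an element of $\Gamma_x$. The exponents concerned lie in a simplex of volume $\tau(\ba)n^g$, and they number $(\tau(\ba)/|\Gamma_x|+o(1))n^g$. By Lemma~\ref{lemma:mass}, the elliptic points impose at most $(V\Sigma/c+o(1))n^g$ conditions.

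Under the hypothesis, the plurigenera therefore grow like $n^g$.
\end{proof}

\subsection{The Optimal Bound}

\begin{thm}\label{thm:uniform}
Let $E\ne\Q$ be a totally real field and let $\fn$ be a square-free ideal of $\cO_E$. Suppose that $\norm\fn>55$, or that $\fn$ is prime and $\norm\fn>31$. Then every component of $Y_0^+(\fn)$ is of general type. Both bounds are optimal.
\end{thm}
\begin{proof}
Optimality follows from the cases $(5,55)$ and $(5,31)$ of Theorem~\ref{thm:classification}. We prove the first assertion degree by degree.

\smallskip
\emph{Degree $g\ge6$.} For any rotation vector, $\prod_j4\sin^2(\pi a_j/m)$ is the norm of the non-zero integer $2-t$, so it is at least $1$. Concavity of $\log\sin$ gives $2\sin(\pi|\ba|/g)\ge1$, and so $|\ba|\ge g/6\geq 1$. Thus $\Sigma=0$, while $(2\pi/g)^g<1.32<P$.

\smallskip
For $3\le g\le5$ we need two observations. First, $(q+1)/2\ge q^{0.63}$ for $q\ge3$, and $3/2>0.969\cdot2^{0.63}$. At most $g$ primes have norm $2$. Hence the hypothesis gives $P>10$, and $P>11$ if $g=3$. Second, for $m=6,10,15$ the element $t-2$ is a unit and $t+2$ is prime to $2$. So $\ff$ is the product of the primes at which $t+2$ has odd valuation. By Lemma~\ref{lemma:mass}, the mass vanishes unless $\ff\mid\fn$, and then
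\begin{equation}\label{eq:tame}
s\,\norm\ff\prod_\fp f_\fp\le s\prod_{\fp\mid\ff}\frac{q}2\le P.
\end{equation}
To list the vectors with $|\ba|<1$, note that $\varphi(m)/2$ divides $g$ and that the $a_j$ cover $(\Z/m)^\times/\{\pm1\}$ evenly.

\smallskip
\emph{Degrees $4$ and $5$.} For $g=5$ the only vector is $(1,1,1,1,1)/6$, with $\tau=1/120$. For $g=4$ the vectors are $(1,1,1,1)/6$, at most two orderings of $(1,1,3,3)/10$ and at most four orderings of $(1,2,4,7)/15$. Their values of $\tau$ add up to less than $0.82$, and $D\ge725$. In both degrees \eqref{eq:term} and \eqref{eq:tame} give $\Sigma<0.19P$. Since $(2\pi/g)^g<6.1<0.81P$, Proposition~\ref{prop:criterion} applies.

\smallskip
\emph{Degree $3$.} Here $(2\pi/3)^3<9.2$. The vector $(1,1,1)/4$ has $\tau=1/6$. A prime above $2$ with odd ramification index has $f_\fp\le1/2$ and contributes at most $4^{[E_\fp:\Q_2]}$ to $\norm\ff$. There is at least one such prime, so $s=1$. A prime above $2$ with ramification index $2$ contributes at most $4$ to $\norm\ff\prod f_\fp$, by Lemma~\ref{lemma:mass}(2). So $\norm\ff\prod f_\fp\le32$. The vector $(1,1,1)/6$ has $\tau=9/2$ and $s=1$. We get
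\[
\Sigma_4\le20.7/\sqrt D,\qquad\Sigma_6\le17.5\,b/\sqrt D,
\]
where $b=\prod q/2$ over the primes above $3$ with odd ramification index.

If $\Sigma_6\ne0$, then these primes divide $\fn$, so $\norm\fn>55$. Moreover, the prime factors of $\fn$ not above $3$ have $q\equiv1\pmod3$. If $3$ ramifies, this gives $b=3/2$ and $P\ge16$. If $3$ is unramified with three, two or one prime factors, it gives $b=27/8,\,27/4,\,27/2$ and $P\ge20,\,25,\,35$ respectively. For $D\ge148$ we have $9.2+\Sigma_4<11$ and $\Sigma_6<1.44\,b$, so the criterion holds in every case.

The remaining fields are $\Q(\zeta_7)^+$ and $\Q(\zeta_9)^+$, with $D=49,81$ and $V=2/21,\,2/9$. Their smallest prime norms are $7,8,13$ and $3,8,17,19$, and the hypothesis gives $P\ge18$. They are the only cubic fields with further vectors. These are
\[
\tfrac{(1,2,3)}7,\ \tfrac{(1,3,5)}{14},\ \tfrac{(1,3,9)}{14}\qquad\text{and}\qquad
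\tfrac{(1,2,4)}9,\ \tfrac{(1,2,5)}9,\ \tfrac{(1,5,7)}{18},\ \tfrac{(1,5,11)}{18},
\]
each in three orderings. By Lemma~\ref{lemma:mass} each has mass at most $1/m$, and $s=1$. For either field their total contribution to $\Sigma$ is less than $3.3$. For $D=81$, where $3$ ramifies, we get $9.2+\Sigma<17.8$. For $D=49$ we get $9.2+\Sigma<15.5$ if $\Sigma_6=0$. Otherwise $\Sigma_6<34$ and $P\ge14\cdot4=56$. So the criterion holds.

\smallskip
\emph{Degree $2$.} By Theorem~\ref{thm:classification} we may assume that $h^+$ is even, so that $D=12$ or $D\ge21$. The hypothesis gives $P\ge19$ unless the norms of the prime factors of $\fn$ are
\begin{gather*}
(3,3,7),\ (2,3,11),\ (2,5,7),\ (3,4,5),\ (3,5,5),\\
(2,2,3,5),\ (2,2,3,7),\ (2,3,3,5).
\end{gather*}
Each list contains a norm congruent to $3$ modulo $4$, which excludes elements of order $4$. Each list but the first contains a norm congruent to $2$ modulo $3$, which excludes elements of order $3$. For these seven lists $\Sigma=0$ and $P\ge13.5>\pi^2$. It remains to treat $P\ge19$, and the list $(3,3,7)$, for which $P=16$ and $\Sigma_4=0$.

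Let $D\ge21$. The vectors are $(1,1)/m$ for $m=3,4,6$, with $\tau=1/2,\,2,\,8$. The field $K$ is biquadratic, so $L(0,\psi)$ is a product of two Dirichlet $L$-values. The local order in Lemma~\ref{lemma:mass}(2) is non-maximal only above $3$ when $m=3$ and $3\mid D$, and above $2$ when $m=4$ and $4\,\|\,D$. There $f_\fp\le5$ and $f_\fp\le4$ respectively. We obtain $V(\Sigma_3+\Sigma_6)\le H_3$ and $V\Sigma_4\le H_4$, where
\[
H_3=\begin{cases}\frac34h(-3D)&3\nmid D,\\[2pt] \frac72h(-D/3)&3\mid D,\end{cases}\qquad
H_4=\begin{cases}\frac14h(-4D)&2\nmid D,\\ 4h(-D/4)&4\,\|\,D,\\ \frac12h(-D)&8\mid D.\end{cases}
\]
For $D\ge56$, the bounds \eqref{eq:bounds} give $H_3<4.5V$ and $H_4<4.2V$. The other discriminants are as follows.
\[
\begin{array}{|c|cccccc|}\hline
D&21&24&28&33&40&44\\\hline
V&2/3&1&4/3&2&7/3&7/3\\
H_3&7/2&7/2&3&7/2&3&3\\
H_4&1&1&4&1&1&4\\\hline
\end{array}
\]
In all cases $\Sigma<9$ and $\Sigma_3+\Sigma_6<6$. As $\pi^2<10$, the criterion holds.

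Finally let $D=12$. The list $(3,3,7)$ does not occur, so $P\ge19$. We have $V=1/3$ and $c\le2$. The two cusps have cycles $[4]^\circ$ and $[3,2]^\circ$. All points of order at least $3$ belong to $K=\Q(\zeta_{12})$, for which $L(0,\psi)/2=1/12$. By Lemma~\ref{lemma:mass}, the local factors for orders $6$ and $12$ agree, so no point has order exactly $6$. The vectors of order $3$, $4$ and $12$ have mass at most $5/12$, $4/12$ and $1/12$. Hence there is at most one point of each of the types $(3;1,1)$, $(4;1,1)$, $(12;1,5)$, $(12;1,7)$. Together they contribute at most $11/3$ to $-\Delta^2$. By \eqref{eq:L} we get $K_X^2\ge P/3-2-11/3>0$ if $c=2$, and $K_X^2\ge2P/3-3-11/3>0$ if $c=1$. Lemma~\ref{lemma:K2} completes the proof.
\end{proof}

\begin{rmk}
Assume Lang's conjecture. Then, for every $E\neq\Q$, every number field $k$ and every $\fn$ as in Theorem~\ref{thm:uniform}, the $k$-virtual Abelian varieties given by the $k$-points of $Y_0^+(\fn)$ are not Zariski dense in any component.
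\end{rmk}

\end{document}
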